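\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm, right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{On Descartes' rule of signs for the homology of hypersurface complements}
\author{Claude}
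\date{Autonomous unpublished manuscript}

\begin{abstract}
Feliu and Telek gave conditions on the signed support of a polynomial with real exponents under which the subset of the positive orthant where it is negative is empty or contractible. We determine, for every signed support, the lowest and the highest degree in which this set has homology for some choice of coefficients. This characterizes the signed supports for which the set is always empty or contractible and, for each $k\geq 1$, those for which it is always $k$-connected. If the exponents on each proper face of the Newton polytope are affinely independent, then all intermediate degrees occur. For exponents on the moment curve we find the sharp upper bound for every Betti number, in every dimension. It depends only on the blocks of equal signs in the coefficient sequence, and in one variable it is Descartes' rule of signs.

\medskip
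\emph{Keywords: } signomial; Newton polytope; Betti number; Morse theory; cyclic polytope
\end{abstract}

\maketitle

\section{Introduction}

If the coefficient sequence of a real univariate polynomial has $r$ maximal blocks of negative signs, then the subset of $\R_{>0}$ where the polynomial is negative consists of at most $r$ intervals. This is one form of Descartes' rule of signs. The rule holds for real exponents \cite{Curtiss}, and it is sharp for every sign sequence \cite{Grabiner}. Most of its multivariate versions concern square systems of equations, see \cite{BDF,Bihan1,Bihan2}.

Feliu and Telek \cite{FT} proposed a version for a single \emph{signomial} $f$, that is, a polynomial with real exponents on $\R^n_{>0}$. They asked for a sharp bound on the number of connected components of the \emph{negative set} $f^{-1}(\R_{<0})$ in terms of the \emph{signed support}, which consists of the exponents and the signs of their coefficients. Their main results state that the negative set is empty or contractible in three situations: there is one negative coefficient; a hyperplane separates the two signs in a strict sense; or a simplex contains the negative exponents while its opposite vertex cones contain the positive ones \cite[Theorems 3.4, 3.6, 4.6]{FT}. They also gave a condition for at most two components \cite[Theorem 3.8]{FT}, and Telek found further sufficient conditions for connectedness \cite{Telek}. Since the three main theorems control all homology groups, they are answers to special cases of the following problem.

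\begin{problem}\label{Problem}
Given a signed support and an integer $k$, find the maximum of the $k$-th reduced Betti number of $f^{-1}(\R_{<0})$ over all $f$ with this signed support. In particular, decide whether the maximum is zero.
\end{problem}

In this paper we find, for every signed support, the largest and the smallest $k$ for which the maximum is not zero (Theorems~\ref{Thm_Top} and~\ref{Thm_Bottom}). The answer involves the faces of the Newton polytope and the signatures of the quadratic forms $\sum_\mu c_\mu(\mu\cdot v)^2$, where $c$ is an affine dependence among the exponents with the prescribed signs. As a consequence, the three sufficient conditions of \cite{FT} are replaced by one that is necessary and sufficient (Corollary~\ref{Cor_Contractible}), and there is such a criterion for $k$-connectedness for every $k\geq1$ (Theorem~\ref{Thm_Connected}). When the exponents on each proper face are affinely independent, the second part of Problem~\ref{Problem} is solved for all $k$ (Theorem~\ref{Thm_NoGap}).

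For exponents on the moment curve $(t,t^2,\dots,t^n)$ we solve Problem~\ref{Problem} completely (Theorem~\ref{Thm_Moment}). For instance, if $n=2d+1$ and the signs form $r$ negative blocks along the curve, then the sharp bound for the $d$-th reduced Betti number is
\[ \binom{r-1}{d+1}. \]
For $n=1$ this is the univariate rule, with any number of sign changes. Unlike the fewnomial bounds of \cite{BS,BHT}, it does not depend on the number of monomials. We do not find the maximum in Problem~\ref{Problem} for all signed supports; Section~\ref{Section_Comparing} states what is left open.

\medskip
Our arguments use several known ideas. Deriving vanishing theorems from a bound on Morse indices is the method of Andreotti and Frankel \cite{AF}. The Legendre transform in Section~\ref{Section_Top} is suggested by Toland's duality for differences of convex functions \cite{Toland}, whose Morse theory is studied in \cite{Zhang}. Following a signomial along a path of coefficients to a Viro patchwork is the approach of \cite{BHT}, and it is applied to signed supports in \cite{DRT}. The Hessian at a singular zero is related to the Horn--Kapranov map \cite{Kapranov} and to conics through the support in \cite{Forsgard}. For nonseparable signed supports with interior negative exponents, Feliu, Ferrer and Telek \cite{FFT} show that scaling the negative coefficients produces exactly one singular zero. Finally, Theorem~\ref{Thm_Monotone} is modelled on Sturm's theorem that the number of zeros of a solution of the heat equation does not increase \cite{Sturm}.

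Section~\ref{Section_Prelim} contains the definitions and the standard tools. We find the highest degree in Section~\ref{Section_Top} and deduce the lowest degree in Section~\ref{Section_Bottom}. Section~\ref{Section_Paths} treats the intermediate degrees and the moment curve. In Section~\ref{Section_Comparing} we compare our conditions with those of \cite{FT}.

\subsection*{Notation}
Homology has coefficients in a fixed field. We write $\tH_k$ for reduced homology and $\tb_k$ for its dimension, so $\tb_{-1}(\emptyset)=1$. The least $k$ with $\tH_k(X)\neq0$ is denoted by $\kappa(X)$, and the minimum of the empty set is $\infty$. We write $H^k_c$ for sheaf cohomology with compact supports \cite{Bredon}, and $\simeq$ for homotopy equivalence. Faces of a polytope are non-empty and include the polytope itself. The \emph{index} of a quadratic form is its number of negative eigenvalues.

\section{Preliminaries}\label{Section_Prelim}

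A \emph{signed support} is a finite set $\sigma=\sigma_+\sqcup\sigma_-\subseteq\R^n$ with $\sigma_-\neq\emptyset$. The points of $\sigma_+$ are called positive and those of $\sigma_-$ negative. We work in logarithmic coordinates, and let $\cS(\sigma)$ be the set of functions
\[ f(x)=\sum_{\mu\in\sigma}c_\mu e^{\mu\cdot x}=P(x)-Q(x),\qquad c_\mu>0\text{ on }\sigma_+,\quad c_\mu<0\text{ on }\sigma_-, \]
where $P$ is the sum of the positive terms. We identify $\cS(\sigma)$ with an open orthant of $\R^\sigma$, and write $f_{|F}$ for the sum of the terms with $\mu\in F$. The objects of study are
\[ U(f):=\{x\in\R^n\mid f(x)<0\},\qquad \cD(\sigma):=\{k\geq-1\mid \tH_k(U(f))\neq0\text{ for some }f\in\cS(\sigma)\}. \]
The Newton polytope is $N:=\Conv(\sigma)$. Translating $\sigma$ does not change $U(f)$, and if $0\in\sigma$, then $f(x)$ depends only on the orthogonal projection of $x$ to the span of $\sigma$. We may therefore assume that $\dim N=n$ when convenient.

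\begin{definition}
For a face $F$ of $N$, let $C(F)$ be the convex cone of all $c\in\R^{\sigma\cap F}$ that are positive on $\sigma_+\cap F$, negative on $\sigma_-\cap F$, and satisfy
\[ \sum_\mu c_\mu=0,\qquad \sum_\mu c_\mu\,\mu=0. \]
The face $F$ is \emph{balanced} if $C(F)\neq\emptyset$. In that case $i_+(F)$ and $i_-(F)$ denote the largest number of positive, resp.\ negative, eigenvalues of the quadratic forms
\[ q_c(v):=\sum_\mu c_\mu(\mu\cdot v)^2,\qquad c\in C(F). \]
\end{definition}

The form $q_c$ is unchanged by translations of $\sigma$, so its rank is at most $\dim F$. A point $x$ is a \emph{singular zero} of $f$, meaning that $f(x)=0$ and $\nabla f(x)=0$, if and only if the vector $c'=(c_\mu e^{\mu\cdot x})_\mu$ lies in $C(N)$. The Hessian of $f$ at $x$ is then $q_{c'}$.

A vector $v$ is a \emph{strict separating vector} if there is $a\in\R$ such that $v\cdot\alpha\leq a\leq v\cdot\beta$ for all $\alpha\in\sigma_+$ and $\beta\in\sigma_-$, and $a<v\cdot\beta$ for some $\beta\in\sigma_-$. If such a vector exists, then $U(f)$ is non-empty and contractible \cite[Theorem 3.6]{FT}.

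Throughout, $G$ denotes \emph{the smallest face of $N$ that contains $\sigma_-$}. For connected components, the first part of the next lemma is due to Telek \cite{Telek}.

\begin{lemma}\label{Lemma_Reduction}
For $f\in\cS(\sigma)$ we have $U(f)\simeq U(f_{|G})$. If $G$ is not balanced, then $U(f)$ is contractible.
\end{lemma}

\begin{proof}
Assume $0\in G$, and choose $v$ with $v\cdot\mu=0$ on $G$ and $v\cdot\mu<0$ on $\sigma\setminus G$. All terms outside $G$ are positive, so $f(x+tv)$ decreases to $f_{|G}(x)$ as $t\to\infty$. Hence the translations by $tv$, $t\geq 0$, map each of the sets $U(f)\subseteq U(f_{|G})$ into itself, and they eventually move any compact subset of $U(f_{|G})$ into $U(f)$. The inclusion is therefore a homotopy equivalence.

Suppose that $G$ is not balanced. If it has no positive point, then $U(f_{|G})=\R^n$. Otherwise the relative interiors of $\Conv(\sigma_+\cap G)$ and $\Conv(\sigma_-)$ are disjoint, and these polytopes are weakly separated by a hyperplane not containing $G$ \cite[Theorem 11.3]{Rockafellar}. If it contained $\sigma_-$, it would cut out a smaller face containing $\sigma_-$. So the support of $f_{|G}$ has a strict separating vector.
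\end{proof}

We recall three standard tools. The first is Alexander duality: for a closed set $Z\subseteq\R^d$,
\begin{equation}\label{Eq_Alexander}
H^i_c(Z)\cong\tH_{d-i-1}(\R^d\setminus Z).
\end{equation}

The second is Birch's theorem, see \cite[Section 2]{PSV}, which we use in two forms. If a signomial $P$ has positive coefficients and an $n$-dimensional Newton polytope, then $\nabla\log P$ is a diffeomorphism from $\R^n$ onto the interior of this polytope. Moreover, there is a continuous injection $\omega\colon N\to\R^\sigma_{\geq0}$ with $\sum_\mu\omega_\mu(p)\mu=p$ and the following property. It maps the relative interior of each face $F$ onto the set of probability vectors that vanish outside $F$ and are proportional on $F$ to $(e^{\mu\cdot x})_\mu$ for some $x$.

The third is o-minimality of the real exponential field \cite{Wilkie}. Sets built from signomials and $\omega$ are definable in this structure, and the triangulation and triviality theorems \cite[Chapters 8, 9]{vdD} have the following standard consequence.

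\begin{lemma}\label{Lemma_Tame}
Let $\varphi\colon Y\to\R$ be continuous and definable, and let $t\in\R$. For small $\eps>0$, the inclusions $\{\varphi<t-\eps\}\subseteq\{\varphi\leq t-\eps\}\subseteq\{\varphi<t\}$ are homotopy equivalences. If $Y$ is compact, then so are $\{\varphi\leq t\}\subseteq\{\varphi<t+\eps\}\subseteq\{\varphi\leq t+\eps\}$.
\end{lemma}

\section{Morse theory with a barrier}\label{Section_Top}

The set $U(f)$ is a sublevel set of $\log P-\log Q$, and the Hessians of this function at its critical points are forms $q_c$. However, the topology of the sublevel sets can also change at infinity. We prevent this by adding a barrier to the Legendre transform of $\log Q$.

\begin{lemma}\label{Lemma_Vanishing}
Let $N$ be balanced and $n$-dimensional, let $j=i_-(N)$, and let $f\in\cS(\sigma)$. Then $\tH_k(U(f))=0$ for $k\geq j$. If $j=0$, then $U(f)$ is empty or contractible.
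\end{lemma}

\begin{proof}
Assume $0\in\sigma_-$. Let $L$ be the span of $\sigma_-$, let $x_L$ be the orthogonal projection of $x$ to $L$, and let $K\subseteq L$ be the relative interior of $\Conv(\sigma_-)$. Put $u=\log P$ and $w=\log Q$. Then $w(x)=w(x_L)$, and $\nabla w\colon L\to K$ is a diffeomorphism. The Legendre transform $w^*\colon K\to\R$ is bounded, because
\[ w^*(\nabla w(x))=x\cdot\nabla w(x)-w(x)=\sum_{\beta\in\sigma_-}\theta_\beta\log\frac{\theta_\beta}{|c_\beta|},\qquad \theta_\beta=\frac{|c_\beta|e^{\beta\cdot x}}{Q(x)}. \]
For the same reason $u-x\cdot\nabla u$ is bounded.

Choose a smooth proper function $\rho\colon K\to[0,\infty)$ with positive definite Hessian, for instance a logarithmic barrier plus a constant. If $L=0$, take $\rho=0$. For $\eps>0$ define
\[ w_\eps(x):=\max_{p\in K}\big(p\cdot x-w^*(p)-\eps\rho(p)\big),\qquad \phi_\eps:=u-w_\eps. \]
The maximum is attained at the unique point $p(x)$ with $x_L=\nabla(w^*+\eps\rho)(p(x))$. Thus $w_\eps$ is smooth and $\nabla w_\eps(x)=p(x)$. As $\eps$ decreases to $0$, the functions $w_\eps$ increase to $w$. Hence $U(f)$ is the increasing union of the sets $\{\phi_\eps<0\}$. We prove two properties of $\phi_\eps$.

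\smallskip
\emph{(a) If $\phi_\eps(x_l)$ is bounded and $(1+|x_l|)\,|\nabla\phi_\eps(x_l)|\to0$, then the sequence $(x_l)$ is bounded.} This is Cerami's compactness condition. Suppose, after passing to a subsequence, that $|x_l|\to\infty$ and $x_l/|x_l|\to v$. The identity
\[ \phi_\eps-x\cdot\nabla\phi_\eps=(u-x\cdot\nabla u)+w^*(p(x))+\eps\rho(p(x)) \]
shows that $p(x_l)$ stays in a compact subset of $K$. So $(x_l)_L$ is bounded, and $v\perp L$. Since $\nabla u(x_l)-p(x_l)\to0$, we get
\[ \max_{\alpha\in\sigma_+}\alpha\cdot v=\lim_l\, v\cdot\nabla u(x_l)=0. \]
For $c'\in C(N)$, the equality $\sum_\mu c'_\mu(\mu\cdot v)=0$ now forces $v\perp\sigma$. This contradicts $\dim N=n$.

\smallskip
\emph{(b) At a critical point $x$, the Hessian of $\phi_\eps$ has at least $n-j$ positive eigenvalues.} Choose $y$ with $\nabla w(y)=p(x)=\nabla u(x)$. The vector $c'$ with
\[ c'_\alpha=c_\alpha e^{\alpha\cdot x}/P(x)\quad(\alpha\in\sigma_+),\qquad c'_\beta=c_\beta e^{\beta\cdot y}/Q(y)\quad(\beta\in\sigma_-) \]
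lies in $C(N)$, and $q_{c'}=\nabla^2u(x)-\nabla^2w(y)$. On $L$ we have
\[ \nabla^2w_\eps(x)=\big(\nabla^2w(y)^{-1}+\eps\nabla^2\rho(p(x))\big)^{-1}. \]
Hence $\nabla^2\phi_\eps(x)-q_{c'}$ is positive semidefinite with kernel $L^\perp$. On $L^\perp$, the form $q_{c'}(v)=\sum_{\alpha\in\sigma_+}c'_\alpha(\alpha\cdot v)^2$ is positive definite. It follows that $\nabla^2\phi_\eps(x)$ is positive definite on every subspace on which $q_{c'}\geq0$, and there is such a subspace of dimension $n-j$.

\smallskip
Let $a<b$ be regular values of $\phi_\eps$. By (a), the critical set in $\phi_\eps^{-1}([a,b])$ is compact, and outside a neighborhood of it the field $\nabla\phi_\eps/|\nabla\phi_\eps|^2$ grows at most linearly on $\phi_\eps^{-1}([a,b])$. Its trajectories therefore do not escape to infinity between these levels. By (b), a small compactly supported perturbation has only nondegenerate critical points of index at most $j$ between these levels. By Morse theory \cite{Milnor}, $\{\phi_\eps\leq b\}$ is obtained from $\{\phi_\eps\leq a\}$, up to homotopy, by attaching cells of dimension at most $j$. Letting $b\to\infty$ gives
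\[ \tH_k(\{\phi_\eps\leq a\})\cong H_{k+1}(\R^n,\{\phi_\eps\leq a\})=0\qquad\text{for }k\geq j. \]
If $j=0$, only isolated points are attached. Then the inclusion of $\{\phi_\eps\leq a\}$ in $\R^n$ is injective on components and on all homotopy groups. Every compact subset of $U(f)$ lies in a set $\{\phi_\eps\leq a\}\subseteq U(f)$ with a regular value $a<0$, so both statements follow.
\end{proof}

The bound is sharp. The forms $q_c$ may all be degenerate, so we show this by passing to intersections of negative sets.

\begin{lemma}\label{Lemma_Attained}
In the situation of Lemma~\ref{Lemma_Vanishing}, we have $j-1\in\cD(\sigma)$.
\end{lemma}

\begin{proof}
Suppose not. Then $\tH_k(U(f))=0$ for all $k\geq j-1$ and all $f\in\cS(\sigma)$. We claim that the same holds for $U_B:=\bigcap_{f\in B}U(f)$ whenever $B\subseteq\cS(\sigma)$ is non-empty, compact and convex. Let
\[ Z=\{(f,x)\in B\times\R^n\mid f(x)\geq0\}. \]
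By \eqref{Eq_Alexander}, the fibers of $Z\to B$ have $H^i_c=0$ for $i\leq n-j$. By the Leray spectral sequence with compact supports, so does $Z$. The projection $Z\to\R^n\setminus U_B$ is proper and surjective with convex fibers, so it induces an isomorphism on $H^*_c$ by the Vietoris--Begle theorem. The claim follows from \eqref{Eq_Alexander}.

Choose $c\in C(N)$ and linear coordinates $x=(y,z)\in\R^j\times\R^{n-j}$ such that $q_c$ is negative definite on $\R^j\times0$. Let $f$ have the coefficients $c$. Since $\dim N=n$, there are linear combinations $g_1,\dots,g_{n-j}$ of the functions $e^{\mu\cdot x}$ with $g_i=z_i+O(|x|^2)$. Put
\[ g=f+\eps\sum_{i}|g_i|,\qquad U_\delta=\Big\{x\ \Big|\ g(x)<\delta\sum_\mu e^{\mu\cdot x}\Big\}. \]
For small $\eps>0$ and $\delta\geq0$, the set $U_\delta$ has the form $U_B$. Moreover, for small $\eps$ there are closed balls $D_-\subseteq\R^j\times0$ and $D_+\subseteq0\times\R^{n-j}$ around $0$ with $g<0$ on $D_-\setminus\{0\}$ and $g>0$ on $D_+\setminus\{0\}$. As $g(0)=0$, for small $\delta>0$ we obtain inclusions of pairs
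\[ (D_-,\partial D_-)\subseteq(U_\delta,U_0)\subseteq(\R^n\setminus\partial D_+,\ \R^n\setminus D_+). \]
The two balls meet transversally in one point, so the composition is nonzero on $H_j$. Hence $H_j(U_\delta,U_0)\neq0$. This contradicts $\tH_j(U_\delta)=\tH_{j-1}(U_0)=0$.
\end{proof}

\begin{thm}\label{Thm_Top}
Let $\sigma$ be a signed support, and let $G$ be the smallest face of $N$ containing $\sigma_-$. If $G$ is not balanced, then $\cD(\sigma)=\emptyset$. If $G$ is balanced, then
\[ \max\cD(\sigma)=i_-(G)-1. \]
\end{thm}

\begin{proof}
By Lemma~\ref{Lemma_Reduction} we may assume that $G=N$ is balanced and $n$-dimensional. Now apply Lemmas~\ref{Lemma_Vanishing} and~\ref{Lemma_Attained}.
\end{proof}

A \emph{signed circuit} is a minimal affinely dependent set $Z\subseteq\sigma$ whose affine dependence can be chosen positive on $Z\cap\sigma_+$ and negative on $Z\cap\sigma_-$.

\begin{cor}\label{Cor_Contractible}
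The set $U(f)$ is empty or contractible for all $f\in\cS(\sigma)$ if and only if $G$ is not balanced or every signed circuit has exactly one negative point.
\end{cor}

\begin{proof}
Assume that $G$ is balanced. By Lemmas~\ref{Lemma_Reduction} and~\ref{Lemma_Vanishing} and Theorem~\ref{Thm_Top}, the first property is equivalent to $i_-(G)=0$. Every signed circuit lies in $G$, because a positive convex combination of its positive points does. The dependences of the signed circuits are the extreme rays of the closure of $C(G)$. So $i_-(G)=0$ if and only if all their forms are positive semidefinite.

For a signed circuit $Z$, the affine hulls of $Z\cap\sigma_+$ and $Z\cap\sigma_-$ meet in one point. Taking it as the origin, they become complementary subspaces of the span of $Z$. Hence the form of $Z$ has index $\#(Z\cap\sigma_-)-1$.
\end{proof}

\section{Filtration by faces of the Newton polytope}\label{Section_Bottom}

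To find the lowest degree, we compactify $U(f)$ inside $N$ and apply Theorem~\ref{Thm_Top} to $-f$ on each face. In the proofs we assume $\dim N=n$.

\begin{definition}
Let $\Sigma$ be the union of the faces of $N$ that contain no positive point. For a face $F$, let $\Sigma_F$ be the order complex of the poset of faces $F'\supsetneq F$ with $F'\cap\sigma_+=F\cap\sigma_+$. Define
\[ \lambda(\sigma):=\min_{F\text{ balanced}}\big(\dim F-i_+(F)+\kappa(\Sigma_F)+1\big)\ \in\ \{0,1,2,\dots\}\cup\{\infty\}. \]
\end{definition}

Since $\Sigma_N=\emptyset$, the face $N$ contributes $n-i_+(N)$ if it is balanced.

For $f\in\cS(\sigma)$ consider the continuous function
\[ \varphi_f\colon N\to[-1,1],\qquad \varphi_f(p)=\frac{\sum_\mu c_\mu\omega_\mu(p)}{\sum_\mu|c_\mu|\omega_\mu(p)}, \]
and put $W(f):=\{\varphi_f\leq0\}$. The open set $\{\varphi_f<0\}$ is homotopy equivalent to its intersection with the interior of $N$, which is homeomorphic to $U(f)$. Changing the level from $0$ to $t\in(-1,1)$ amounts to replacing $f$ by $(1-t)P-(1+t)Q$. Furthermore, $\{\varphi_f\leq-1\}=\Sigma$, and $\{\varphi_f<1\}$ is contractible because it contains the interior of $N$. Lemma~\ref{Lemma_Tame} therefore gives the following.

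\begin{lemma}\label{Lemma_Types}
As $f$ runs over $\cS(\sigma)$, the sets $U(f)$ and the sets $W(f)$ run over the same homotopy types. The types of $\Sigma$ and of a point are among them.
\end{lemma}

Let $\cF$ be the set of faces $F$ such that $F\cap\sigma_+$ is non-empty and lies in no smaller face. Every balanced face belongs to $\cF$. For $F\in\cF$, let $Y_F$ be the union of the relative interiors of the faces $F'$ with $F'\cap\sigma_+=F\cap\sigma_+$. All these faces contain $F$, and the sets $Y_F$ partition $N\setminus\Sigma$.

\begin{lemma}\label{Lemma_Piece}
For $F\in\cF$ and $f\in\cS(\sigma)$, the space $E^k_F:=H^k_c(W(f)\cap Y_F)$ satisfies
\[ E^k_F\cong\bigoplus_{i+l=k}\tH_{\dim F-i-1}\big(U(-f_{|F})\big)\otimes\tH^{l-1}(\Sigma_F). \]
\end{lemma}

\begin{proof}
Assume $0\in\sigma\cap F$, and let $L$ be the span of $F$. For $p\in Y_F$ there is a unique $x\in L$ with $\omega_\mu(p)/\omega_0(p)=e^{\mu\cdot x}$ for all $\mu\in\sigma\cap F$. Put $y_\mu=e^{-\mu\cdot x}\omega_\mu(p)/\omega_0(p)$ for $\mu\in\sigma\setminus F$. By Birch's theorem, $p\mapsto(x,y)$ is a homeomorphism $Y_F\to L\times\Gamma$. Here $\Gamma$ is the closed set of all $y\in\R_{\geq0}^{\sigma\setminus F}$ that vanish on $\sigma_+\setminus F$ and for which $(1,\dots,1,y)$ is proportional to a point of $\omega(N)$.

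Choose $v\perp L$ with $v\cdot\mu>0$ on $\sigma\setminus F$. The scalings $y_\mu\mapsto s^{v\cdot\mu}y_\mu$, $s>0$, preserve $\Gamma$. So $\Gamma$ is the open cone over the compact set $\Gamma_1=\{y\in\Gamma\mid\sum y_\mu=1\}$. Near a relative interior point of $F$, the polyhedral set $Y_F$ is also a product of $L$ and the open cone over $\Sigma_F$. Comparing local homology at this point, we see that $\Gamma_1$ and $\Sigma_F$ have the same reduced homology. Hence $H^l_c(\Gamma)\cong\tH^{l-1}(\Sigma_F)$.

In the coordinates $(x,y)$, the set $W(f)\cap Y_F$ is given by
\[ f_{|F}(x)\leq\sum_{\beta\in\sigma_-\setminus F}|c_\beta|e^{\beta\cdot x}y_\beta. \]
Consider its open part where $f_{|F}(x)>0$. The scalings identify this part with the product of $[1,\infty)$ and its subset where equality holds. Since $H^*_c([1,\infty))=0$, it does not contribute to $H^*_c$. The remaining closed part is $\{x\in L\mid f_{|F}(x)\leq0\}\times\Gamma$. The K\"unneth formula and \eqref{Eq_Alexander} complete the proof.
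\end{proof}

\begin{prop}\label{Prop_Lefschetz}
Let $\lambda=\lambda(\sigma)$. Then $H_k(W(f),\Sigma)=0$ for all $k<\lambda$ and all $f\in\cS(\sigma)$. If $\lambda<\infty$, then $H_\lambda(W(f),\Sigma)\neq0$ for some $f\in\cS(\sigma)$.
\end{prop}

\begin{proof}
List $\cF$ as $F_1,\dots,F_r$ in an order that refines inclusion, and put $X_s=W(f)\cap(Y_{F_1}\cup\dots\cup Y_{F_s})$. Then $X_{s-1}$ is closed in $X_s$, so there are exact sequences
\begin{equation}\label{Eq_LES}
\cdots\to H^{k-1}_c(X_{s-1})\to E^k_{F_s}\to H^k_c(X_s)\to H^k_c(X_{s-1})\to\cdots,
\end{equation}
and $H^k_c(X_r)$ is dual to $H_k(W(f),\Sigma)$. A face $F\in\cF$ is the smallest face containing the negative points of $-f_{|F}$. By Theorem~\ref{Thm_Top} and Lemma~\ref{Lemma_Piece}, we have $E^*_F=0$ if $F$ is not balanced. If $F$ is balanced, a nonzero summand of $E^k_F$ has $i\geq\dim F-i_+(F)$ and $l\geq\kappa(\Sigma_F)+1$. Hence $H^k_c(X_s)=0$ for all $s$ and all $k<\lambda$.

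Now let $F$ attain the minimum $\lambda<\infty$. By Theorem~\ref{Thm_Top} we can choose $f_{|F}$ so that $U(-f_{|F})$ has homology in degree $i_+(F)-1$. Then $E^\lambda_F\neq0$. Give the positive points outside $F$ the coefficient $1$, and the negative points outside $F$ the coefficient $-\eps$.

Consider $F'\in\cF$ with $F'\not\subseteq F$. Write $f_{|F'}=g-\eps Q'$, where $Q'$ is the sum of $e^{\beta\cdot x}$ over the negative points of $F'\setminus F$. The face $F'$ has a positive point outside $F$, so an inner normal vector of $F$ is a strict separating vector for $-g$. Thus $U(-g)$ is contractible. For small $\eps$ we have $U(-f_{|F'})\simeq U(-g)$: this is trivial if $Q'=0$, and follows from Lemma~\ref{Lemma_Tame} applied to $-g/Q'$ otherwise. So $E^*_{F'}=0$ for all such $F'$.

Choose the order so that the members of $\cF$ contained in $F$ are $F_1,\dots,F_s=F$. By \eqref{Eq_LES}, $E^\lambda_F$ injects into $H^\lambda_c(X_s)\cong H^\lambda_c(X_r)$.
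\end{proof}

\begin{thm}\label{Thm_Bottom}
Let $\sigma$ be a signed support and $\lambda=\lambda(\sigma)$.
\begin{itemize}
\item[(i)] For $k<\lambda$ we have $\max_{f\in\cS(\sigma)}\tb_k(U(f))=\tb_k(\Sigma)$. This number is zero for $k<\lambda-1$.
\item[(ii)] If $\lambda=\infty$, then $\cD(\sigma)=\emptyset$. Otherwise
\[ \min\cD(\sigma)=\begin{cases}\lambda-1&\text{if }\tH_{\lambda-1}(\Sigma)\neq0,\\ \lambda&\text{if }\tH_{\lambda-1}(\Sigma)=0.\end{cases} \]
\end{itemize}
\end{thm}

\begin{proof}
We use Lemma~\ref{Lemma_Types}, Proposition~\ref{Prop_Lefschetz} and the exact sequence
\[ \tH_k(\Sigma)\to\tH_k(W(f))\to H_k(W(f),\Sigma)\to\tH_{k-1}(\Sigma)\to\tH_{k-1}(W(f)). \]
For $k<\lambda$ the first map is surjective, and $W(f)\simeq\Sigma$ for some $f$. This gives the maximum in (i). Taking $W(f)$ contractible shows that $\tH_{k-1}(\Sigma)=0$ for $k<\lambda$. Finally, if $\lambda<\infty$ and $\tH_{\lambda-1}(\Sigma)=0$, then $\tH_\lambda(W(f))$ surjects onto $H_\lambda(W(f),\Sigma)$, which is nonzero for some $f$.
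\end{proof}

\begin{cor}\label{Cor_Components}
If $\lambda(\sigma)\geq1$, then the sharp upper bound for the number of components of $U(f)$ is the number of components of $\Sigma$. This applies if some strictly convex quadratic polynomial $q$ satisfies $q\leq0$ on $\sigma_+$ and $q\geq0$ on $\sigma_-$, and in particular whenever $\sigma\subseteq\{0,1\}^n$.
\end{cor}

\begin{proof}
The first statement follows from $H_0(W(f),\Sigma)=0$ and Lemma~\ref{Lemma_Types}. For the second, choose coordinates in which the quadratic part of $q$ is $|\mu|^2$. For $c\in C(F)$, the trace of $q_c$ is $\sum c_\mu q(\mu)\leq0$. As $q_c$ has rank at most $\dim F$ and $\dim F\geq1$, we get $i_+(F)<\dim F$. For $\sigma\subseteq\{0,1\}^n$ take $q(\mu)=\sum_i\mu_i(\mu_i-1)$.
\end{proof}

Theorem~\ref{Thm_Bottom} has a counterpart for homotopy groups. As usual, a $k$-connected space is non-empty.

\begin{thm}\label{Thm_Connected}
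Let $k\geq1$. The set $U(f)$ is $k$-connected for all $f\in\cS(\sigma)$ if and only if $\Sigma$ is $k$-connected and $\lambda(\sigma)>k$.
\end{thm}

\begin{proof}
The conditions are necessary by Lemma~\ref{Lemma_Types} and Theorem~\ref{Thm_Bottom}. If they hold, then all $U(f)$ and $W(f)$ have no reduced homology in degrees at most $k$, over any field. By the Hurewicz theorem it remains to show that they are simply connected. Each compact subset of $\{\varphi_f<0\}$ lies in $W(f')\subseteq\{\varphi_f<0\}$ for all $f'$ with slightly larger coefficients. So it is enough to treat $W(f)$ for generic $f$.

The group $\R^n$ acts on $N$: the point $v*p$ is defined by requiring that $\omega(v*p)$ be proportional to $(e^{\mu\cdot v}\omega_\mu(p))_\mu$. Let $D(p)$ be the gradient of $v\mapsto\varphi_f(v*p)$ at $0$. It is continuous in $p$. Call $p$ \emph{critical} if $D(p)=0$ and $|\varphi_f(p)|<1$. A critical point with value $t$ in the relative interior of $F$ is a singular zero $x\in\R^{\dim F}$ of $((1-t)P-(1+t)Q)_{|F}$. The triples $(f_{|F},x,t)$ of this kind are parametrized by $C(F)\times\R^{\dim F}\times(-1,1)$, which is empty or has dimension $\#(\sigma\cap F)$. By definability, a generic $f$ has finitely many critical points.

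Fix $t\in(-1,1)$. Let $W_t=\{\varphi_f\leq t\}$ and $W_t^\circ=\{\varphi_f<t\}$, and let $S$ be the set of critical points with value $t$. For small $s\geq0$, uniformly in $p$, the map $p\mapsto(-sD(p))*p$ decreases $\varphi_f$ by at least $s|D(p)|^2/2$. So $W^\circ_t\subseteq W_t\setminus S$ is a homotopy equivalence. After triangulating, we see that $W_t$ is obtained from $W_t\setminus S$, up to homotopy, by coning off the links of the points of $S$. These links are non-empty and connected, since $H_i(W_t,W_t^\circ)=0$ for $i\leq1$. By van Kampen's theorem, $W_t$ is simply connected if $W^\circ_t$ is.

By Lemma~\ref{Lemma_Tame}, for small $\eps$ we have $W_{t-\eps}\simeq W_t^\circ$ and $W_t\simeq W_{t+\eps}$, the latter also for $t=-1$. As $W_{-1}=\Sigma$ is simply connected, so is $W_t$ for every $t<1$.
\end{proof}

\section{Paths in the space of coefficients}\label{Section_Paths}

We call $\sigma$ \emph{simplicial} if $\dim N=n$ and $\sigma\cap F$ is affinely independent for every proper face $F$. This holds for at least $n+1$ points in general position. In this section $\sigma$ is simplicial, so $N$ is the only face that can be balanced.

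If the coefficients of $f$ range over a compact subset of $(\C\setminus\{0\})^\sigma$, then there are $\delta,R>0$ such that
\begin{equation}\label{Eq_Infinity}
|f(x)|+|\nabla f(x)|\geq\delta\sum_\mu e^{\mu\cdot x}\qquad\text{for all }x\in\R^n\text{ with }|x|\geq R.
\end{equation}
Indeed, otherwise the vectors $(c_\mu e^{\mu\cdot x})_\mu/\sum_\mu e^{\mu\cdot x}$ would accumulate at a nonzero affine dependence supported on a proper face.

\begin{lemma}\label{Lemma_Isolated}
Every $f\in\cS(\sigma)$ has finitely many singular zeros. The set of $c\in C(N)$ for which $q_c$ has corank $r$ has codimension at least $r$ in $C(N)$.
\end{lemma}

\begin{proof}
For $\theta\in(S^1)^\sigma$, consider $f_\theta=\sum\theta_\mu c_\mu e^{\mu\cdot x}$ on $\C^n$. Let $X$ be the set of $(\theta,x)\in(S^1)^\sigma\times\R^n$ such that $x$ is a non-isolated point of the set of complex singular zeros of $f_\theta$. It is bounded by \eqref{Eq_Infinity}, and closed by upper semicontinuity of the fiber dimension of holomorphic maps. Suppose that $X\neq\emptyset$, and choose $(\theta,x)\in X$ with $|x|$ maximal. There is a non-constant holomorphic disc $x+\gamma(\zeta)$, with $\gamma(0)=0$, consisting of singular zeros of $f_\theta$. An imaginary translation only changes $\theta$, so $|x+\operatorname{Re}\gamma|\leq|x|$. On the other hand, the mean of $|x+\operatorname{Re}\gamma|^2$ over a circle around $0$ is $|x|^2$ plus the mean of $|\operatorname{Re}\gamma|^2$. Hence $\operatorname{Re}\gamma=0$ and $\gamma$ is constant, a contradiction. So singular zeros are isolated, and they are finite in number by \eqref{Eq_Infinity}.

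Let $A\subseteq\R^\sigma$ be the space of affine functions on $\sigma$, and consider the Horn--Kapranov map
\[ \xi\colon C(N)\to\R^\sigma/A,\qquad c\mapsto(\log|c_\mu|)_\mu. \]
Its fiber through $c$ consists of one ray for each singular zero of the signomial with coefficients $c$, so it has dimension one. The kernel of $d\xi$ at $c$ consists of the vectors $(c_\mu(a+\mu\cdot v))_\mu$ with $a\in\R$ and $v\in\ker q_c$. Let $M$ be a smooth stratum of codimension $e$ of the semi-algebraic set where the corank is $r$. The kernel of $d(\xi_{|M})$ has dimension at least $r+1-e$ everywhere. By the constant rank theorem, applied where the rank is maximal, $r+1-e\leq1$.
\end{proof}

\begin{thm}\label{Thm_NoGap}
Let $\sigma$ be simplicial and let $N$ be balanced. Then $\lambda:=\lambda(\sigma)=n-i_+(N)$, and $\cD(\sigma)$ consists of all $k$ with $\lambda\leq k<i_-(N)$, together with $\lambda-1$ if $\tH_{\lambda-1}(\Sigma)\neq0$.
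\end{thm}

\begin{proof}
As $N$ is balanced, $G=N$. By Theorems~\ref{Thm_Top} and~\ref{Thm_Bottom}, we only have to show that each $k$ with $\lambda\leq k<i_-(N)$ lies in $\cD(\sigma)$. By Lemma~\ref{Lemma_Isolated}, the subset of $C(N)$ where $q_c$ has corank at most one is connected, and the nondegenerate forms are dense in it. Their smallest index is $\lambda$ and their largest is $i_-(N)$. Hence some $c^0$ of corank one is a limit both of nondegenerate points of index at most $k$ and of nondegenerate points of index at least $k+1$. Then $q_{c^0}$ has index $k$.

For $c\in C(N)$ near $c^0$, let $f_c$ be the signomial with coefficients $c$. By the Morse lemma with parameters, there are coordinates $(s,y,z)\in\R\times\R^k\times\R^{n-k-1}$ centered at $0$, depending smoothly on $c$ and defined for $|s|,|y|,|z|\leq\eta$, in which
\[ f_c=\gamma_c(s)-|y|^2+|z|^2,\qquad\gamma_c(0)=\gamma_c'(0)=0. \]
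The number $\gamma_c''(0)$ takes both signs arbitrarily close to $c^0$. Since $0$ is an isolated singular zero of $f_{c^0}$, there is a small $s_0>0$ with $\gamma_{c^0}(s_0)\neq0$ and $|\gamma_{c^0}|<\eta^2$ on $[-s_0,s_0]$. Choose $c$ so close to $c^0$ that both properties persist, and such that $\gamma_c''(0)\gamma_c(s_0)<0$. Fix $s_1\in(0,s_0)$ with $\gamma_c(\pm s_1)\gamma_c(s_0)<0$.

Let $f=f_c+\delta\sum_\mu e^{\mu\cdot x}\in\cS(\sigma)$, where $\delta$ is small and has the sign of $\gamma_c(s_0)$. Then $f$ has alternating signs at the points $-s_1,0,s_1,s_0$ of the $s$-axis. Let $I_-$ be the interval between the two points where $f<0$, and $I_+$ the interval between the other two. Then $f<0$ on the boundary of the disc $I_-\times\{|y|\leq\eta\}\times0$, and $f>0$ on the boundary of the disc $I_+\times0\times\{|z|\leq\eta\}$. The first disc meets the second boundary transversally in exactly one point. So the two boundary spheres are linked, and the first one is nonzero in $\tH_k(U(f))$.
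\end{proof}

We turn to sharp bounds in the intermediate degrees. The idea is to move the coefficients along a path on which a Betti number can only increase. The next two lemmas are versions for the negative set of wall crossing and of Viro's patchworking, cf.\ \cite[Chapter 11]{GKZ} and \cite{BHT}.

\begin{lemma}\label{Lemma_Wall}
Let $f_\tau$ be a smooth path in $\cS(\sigma)$. Assume that the singular zeros $x_1,\dots,x_r$ of $f_0$ are nondegenerate, and that $\partial_\tau f_\tau(x_i)\neq0$ at $\tau=0$. For small $|\tau|$, the set $U(f_\tau)$ has the homotopy type of $U(f_0)$ with one cell attached for each $i$ with $f_\tau(x_i)<0$. The dimension of this cell is the index of the Hessian at $x_i$. If $r=0$, the sets $U(f_\tau)$ form an isotopy.
\end{lemma}

\begin{proof}
Near $x_i$ there are coordinates, depending smoothly on $\tau$, in which $f_\tau=a_i(\tau)-|y|^2+|z|^2$. Here $a_i(\tau)$ has the sign of $f_\tau(x_i)$. Let $\chi_i$ be a cutoff function supported in this chart and equal to $1$ near $x_i$, and put $g_\tau=f_\tau-\sum a_i(\tau)\chi_i$. Near $x_i$, the function $g_\tau$ is independent of $\tau$ in the moving chart. Its other zeros are nonsingular for small $|\tau|$, and near them the field $-\partial_\tau g_\tau\,\nabla g_\tau/|\nabla g_\tau|^2$ is bounded by \eqref{Eq_Infinity}. Gluing this field to the motion of the charts, we obtain a bounded vector field whose flow carries $U(f_0)$ onto $\{g_\tau<0\}$.

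Passing from $g_\tau$ to $f_\tau$ is an isotopy away from the points $x_i$. Near $x_i$ it replaces $\{|z|^2-|y|^2<0\}$ by $\{|z|^2-|y|^2<-a_i(\tau)\}$. This does not change the homotopy type if $a_i(\tau)>0$, and attaches a cell of dimension $\dim y$ if $a_i(\tau)<0$.
\end{proof}

Let $h\in\R^\sigma$ be such that the points $(\mu,h_\mu)$ on each upper face of their convex hull are affinely independent. The upper faces then project to a triangulation $T$ of $N$, and we say that $h$ \emph{induces} $T$. Let $T_-$ be the subcomplex of simplices with only negative vertices. For $f\in\cS(\sigma)$ put
\begin{equation}\label{Eq_Path}
f_\tau(x)=\sum_\mu c_\mu e^{\tau h_\mu}e^{\mu\cdot x}=P_\tau(x)-Q_\tau(x).
\end{equation}

\begin{lemma}\label{Lemma_Viro}
For large $\tau$, the signomial $f_\tau$ has no singular zero and $U(f_\tau)\simeq T_-$.
\end{lemma}

\begin{proof}
Identify $\R^n$ with the interior of $N$ by $p=\nabla\log(P_\tau+Q_\tau)(x)$. Let $\theta^\tau(p)$ be the probability vector proportional to the absolute values of the terms of $f_\tau(x)$. Among the probability vectors with barycenter $p$, it maximizes $\sum\theta_\mu(\tau h_\mu+\log|c_\mu|-\log\theta_\mu)$. The vector $\theta^\infty(p)$ of barycentric coordinates in $T$ is the unique maximizer of $h\cdot\theta$, and it is continuous on $N$. By compactness, $\theta^\tau\to\theta^\infty$ uniformly.

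On the interior of $N$ put $\psi_\tau=\sum\sign(c_\mu)\theta^\tau_\mu$, also for $\tau=\infty$. The sets $\{\psi_\infty<t\}$, $|t|<1$, have the homotopy type of $T_-$, and the inclusions between them are homotopy equivalences. For finite $\tau$, the set $\{\psi_\tau<t\}$ is the negative set of $(1-t)P_\tau-(1+t)Q_\tau$. A singular zero of this signomial gives the affine dependence $((\sign(c_\mu)-t)\theta_\mu^\tau)_\mu$. For $|t|\leq\frac12$ and large $\tau$ there is none, since a limit would be a nonzero dependence on a simplex of $T$. By Lemma~\ref{Lemma_Wall}, the inclusions between these sets are homotopy equivalences too. The statement follows from
\[ \{\psi_\infty<-\tfrac14\}\subseteq\{\psi_\tau<0\}\subseteq\{\psi_\infty<\tfrac14\}\subseteq\{\psi_\tau<\tfrac12\}.\qedhere \]
\end{proof}

\begin{thm}\label{Thm_Monotone}
Let $\sigma$ be simplicial, let $h$ induce the triangulation $T$, and let $k\geq0$. Assume that for all $c\in C(N)$ with $q_c$ nondegenerate,
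\[ h\cdot c\leq0\ \text{ if $q_c$ has index $k$},\qquad h\cdot c\geq0\ \text{ if $q_c$ has index $k+1$}. \]
Then $\max_{f\in\cS(\sigma)}\tb_k(U(f))=\tb_k(T_-)$.
\end{thm}

\begin{proof}
The value is attained by Lemma~\ref{Lemma_Viro}. Every $U(f)$ is an increasing union of negative sets of generic signomials, so it suffices to prove the upper bound for generic $f$.

If $C(N)\neq\emptyset$, then $\sigma$ is affinely dependent, so $h$ is not affine and $h\cdot c$ does not vanish identically on $C(N)$. With Lemma~\ref{Lemma_Isolated}, it follows that the $c\in C(N)$ with $q_c$ degenerate or $h\cdot c=0$ form a set of dimension at most $\#\sigma-n-2$. The pairs $(x,\tau)$ add $n+1$ parameters. So for generic $f$, no singular zero of any $f_\tau$ in \eqref{Eq_Path} corresponds to such a $c$.

At a singular zero corresponding to $c\in C(N)$ we have $\partial_\tau f_\tau=h\cdot c$. Thus Lemma~\ref{Lemma_Wall} applies at every $\tau_0$. By assumption, $k$-cells are attached to $U(f_{\tau_0})$ only for $\tau>\tau_0$, and $(k+1)$-cells only for $\tau<\tau_0$. A $k$-cell cannot decrease $\tb_k$, a $(k+1)$-cell cannot increase it, and other cells do not change it. Hence $\tb_k(U(f_\tau))$ is non-decreasing in $\tau$, and Lemma~\ref{Lemma_Viro} gives $\tb_k(U(f))\leq\tb_k(T_-)$.
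\end{proof}

On the moment curve, these results determine the sharp bound in every degree.

\begin{thm}\label{Thm_Moment}
Let $t_1<\dots<t_m$, and let $\sigma$ consist of the points $(t_i,t_i^2,\dots,t_i^n)$. Suppose that their signs form $r_-\geq1$ maximal negative blocks and $r_+\geq1$ maximal positive blocks. Then
\[ \max_{f\in\cS(\sigma)}\tb_k(U(f))=\begin{cases}
\binom{\min(r_-,r_+)-1}{d}&\text{if }n=2d\text{ and }k=d-1,\\[3pt]
\binom{r_--1}{d+1}&\text{if }n=2d+1\text{ and }k=d,\\[3pt]
\binom{r_--1}{d}&\text{if }n=2d+1,\ k=d-1\text{ and }r_+>r_-,\\[3pt]
0&\text{otherwise.}\end{cases} \]
\end{thm}

\begin{proof}
If $m\leq n+1$, then $\sigma$ is affinely independent, $U(f)$ is contractible, and the binomial coefficients in the statement vanish. So let $m\geq n+2$. Then $\sigma$ is simplicial, and $N$ is a cyclic polytope. We identify its vertices with $1,\dots,m$.

\smallskip
\emph{The forms.} For $c\in C(N)$ put $M_l=\sum_ic_it_i^l$. Then $M_0=\dots=M_n=0$, and $q_c$ has the Hankel matrix $(M_{a+b})_{1\leq a,b\leq n}$. It vanishes on the span of the first $d=\lfloor n/2\rfloor$ basis vectors, so $i_\pm(N)\leq n-d$ if $N$ is balanced. In any case $\lambda(\sigma)\geq d$. By Theorems~\ref{Thm_Top} and~\ref{Thm_Bottom}, homology occurs only for $d-1\leq k\leq n-d-1$, and the maximum for $k=d-1$ is $\tb_{d-1}(\Sigma)$.

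Let $n=2d+1$. The Hankel matrix vanishes above the antidiagonal, and all its antidiagonal entries equal $M_{n+1}$. So it is nondegenerate exactly when $M_{n+1}\neq0$. Scaling the entries below the antidiagonal to zero, we find that its index is $d$ if $M_{n+1}>0$ and $d+1$ if $M_{n+1}<0$. For $h_i=-t_i^{n+1}$ we have $h\cdot c=-M_{n+1}$. By Theorem~\ref{Thm_Monotone}, the maximum for $k=d$ is $\tb_d(T_-)$.

\smallskip
\emph{The complexes.} Let $\Delta_e$ be the complex of sets of negative indices that can be covered by at most $e$ pairs $\{i,i+1\}$. Suppose that $e\geq1$ and that a negative block begins with $i,i+1$. In a cover we may replace $\{i-1,i\}$ by $\{i,i+1\}$, so the link of $i$ is a cone with apex $i+1$. Deleting $i$ therefore preserves the homotopy type. By repeating this, we reduce every block to one index. Hence $\Delta_e$ is homotopy equivalent to the $(e-1)$-skeleton of a simplex with $r_-$ vertices, which is also true for $e=0$. Its reduced homology lies in degree $e-1$ and has dimension $\binom{r_--1}{e}$.

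We now apply Gale's evenness condition \cite[Theorem 0.7]{Ziegler}. If $n=2d$, the proper faces of $N$ are the sets covered by at most $d$ cyclically adjacent pairs. There are $\min(r_-,r_+)$ cyclic negative blocks, and the same deletion argument gives $\tb_{d-1}(\Sigma)=\binom{\min(r_-,r_+)-1}{d}$.

Let $n=2d+1$. The triangulation $T$ consists of the lower faces of the cyclic polytope of dimension $2d+2$, which are the sets covered by at most $d+1$ adjacent pairs. So $T_-=\Delta_{d+1}$, which settles $k=d$. A set is a proper face of $N$ if, after removing $1$ or after removing $m$, it is covered by at most $d$ adjacent pairs. If $r_+>r_-$, then $1$ and $m$ are positive and $\Sigma=\Delta_d$. If $r_+=r_-$, then exactly one of them is negative, and $\Sigma$ is a cone with this apex. If $r_+<r_-$, then both are negative. By the first case with the signs reversed, the subcomplex of $\partial N$ on the positive vertices has no cohomology in degree $d$. Alexander duality in the $2d$-sphere $\partial N$ then gives $\tH_{d-1}(\Sigma)=0$.
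\end{proof}

\begin{remark}
If $f$ has no singular zero, then the Mayer--Vietoris sequence gives
\[ \tH_k(\{f=0\})\cong\tH_k(U(f))\oplus\tH_k(U(-f)). \]
In Theorem~\ref{Thm_Moment} with $n=2d+1$, the same patchwork is extremal for $f$ and for $-f$. So the sharp bound for the $d$-th reduced Betti number of a nonsingular hypersurface is $\binom{r_--1}{d+1}+\binom{r_+-1}{d+1}$. For $n=1$ this allows $r_-+r_+-1$ roots, which is the number of sign changes.
\end{remark}

\section{Comparing the different conditions}\label{Section_Comparing}

The hypotheses of the main theorems of \cite{FT} fit into our results as follows.
\begin{itemize}
\item If there is only one negative point, then every signed circuit has exactly one negative point.
\item If there is a strict separating vector, then $G$ is not balanced.
\item Under the simplex condition of \cite[Theorem 4.6]{FT}, every $f\in\cS(\sigma)$ becomes convex on $\R^n_{>0}$ after a monomial transformation, and so do its restrictions to faces. Hence all forms $q_c$ are positive semidefinite.
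\end{itemize}
By Corollary~\ref{Cor_Contractible}, the negative set is always empty or contractible only if $G$ is not balanced or all forms $q_c$ are positive semidefinite.

The bound of two components in \cite[Theorem 3.8]{FT} assumes that $\sigma_+$ lies in a slab $a\leq v\cdot\mu\leq b$ whose interior misses $\sigma_-$, with negative points beyond both of its sides. Suppose that $c\in C(F)$ and that $q_c$ has $\dim F$ positive eigenvalues. Since $q_c(v)=\sum c_\mu(v\cdot\mu-a)(v\cdot\mu-b)\leq0$, the function $v\cdot\mu$ is constant on $F$. As $F$ contains points of both signs, it lies in a boundary hyperplane of the slab. Some face having $F$ as a facet extends beyond this hyperplane, so $\Sigma_F\neq\emptyset$. Thus $\lambda(\sigma)\geq1$, and Corollary~\ref{Cor_Components} gives the sharp bound for each such support.

The first of the following examples shows that the quadratic forms cannot be replaced by the oriented matroid of $\sigma$, or by patchworking. The second shows that Theorem~\ref{Thm_NoGap} needs a hypothesis on the faces.

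\begin{ex}
Let $u_1,u_2,u_3\in\R^2$ be unit vectors with sum zero, and let $\sigma_+=\{su_1,su_2,su_3\}$ and $\sigma_-=\{-u_1,-u_2,-u_3\}$. For $\frac12<s<2$ these are the vertices of a hexagon with alternating signs, and $\Sigma$ consists of three points. The trace of every $q_c$ has the sign of $s^2-1$, and the dependence with entries $\pm1$ gives a multiple of $|v|^2$. Hence $\cD(\sigma)=\{0,1\}$ for $s<1$, and $\cD(\sigma)=\{0\}$ for $s\geq1$. No triangulation of the hexagon has $\tH_1(T_-)\neq0$.
\end{ex}

\begin{ex}
Let $d\geq2$, let $\beta_0,\dots,\beta_d\in\R^d$ be the vertices of a simplex with $0$ in its interior, and consider
\[ f(x,y)=a+\sum_{i=0}^de^{\beta_i\cdot x}\big(a_ie^{y_i}+a_i'e^{-y_i}-b_i\big),\qquad a,a_i,a_i',b_i>0. \]
This function is convex in $y$, and minimizing over $y$ gives
\[ U(f)\simeq\Big\{x\in\R^d\ \Big|\ a+\sum_i\big(2\sqrt{a_ia_i'}-b_i\big)e^{\beta_i\cdot x}<0\Big\}. \]
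If none of the $d+1$ new coefficients is negative, the set is empty. If some but not all are negative, there is a strict separating vector. If all are negative, the set is the complement of a compact convex set, which may or may not be empty. Hence $\cD(\sigma)=\{-1,d-1\}$ is not an interval.
\end{ex}

Two parts of Problem~\ref{Problem} are not settled here. For supports that are not simplicial, we determine the two ends of $\cD(\sigma)$ but not its gaps. For $\lambda(\sigma)\leq k<i_-(G)$, we determine the maximum of $\tb_k$ only under the hypothesis of Theorem~\ref{Thm_Monotone}. In particular, when $\lambda(\sigma)=0$ we do not obtain the sharp bound on the number of components in general.

\end{document}
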